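\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Positive $SL_k$-Friezes and Universal Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive $SL_k$-frieze is a strip of positive integers, bordered by ones and zeros, whose adjacent minors of sizes $k$ and $k+1$ equal one and zero. For $k=2$, Conway and Coxeter classified these arrays by triangulated polygons. We prove that for every $k\geq3$ they are computationally universal. Each recursively enumerable set of natural numbers is the set of multiplicities of one word in the quiddity sequences of the positive friezes obeying one finite local rule. The proof turns computations into convex polygons in $\Z^k$. As applications, the existence of a positive frieze obeying a given local rule is decidable only for $k=2$, and for $k\geq3$ no model by dissections into finitely many kinds of tiles describes the positive friezes.
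\end{abstract}

\maketitle

\section{Introduction}

A \textit{frieze} is an infinite strip of integers subject to a determinantal condition on neighboring entries. Conway and Coxeter \cite{CC} proved that positive $SL_2$-friezes correspond to triangulations of polygons. The quiddity sequence, which determines the frieze, lists the numbers of triangles at the vertices. Their theorem has served as a pattern for much later work, such as the classifications by dissections due to Ovsienko \cite{Ov} and by paths in the Farey graph due to Short \cite{Sh}.

Friezes for larger $k$ go back to Cordes and Roselle \cite{CR} and Bergeron and Reutenauer \cite{BR}. They are integer points of Grassmannians \cite{MGOST,BFGST}. Finding an analogue of the Conway--Coxeter theorem for them is a long-standing problem, even for $k=3$; see \cite{Pr,MGOT,MG15}. Positive $SL_3$-friezes have been counted up to width four, where Zhang \cite{Zh} showed that there are $26952$, and Morier-Genoud \cite{MG12} found infinitely many in each larger width. McMahon \cite{Mc} described a class whose quiddity sequences behave as in the classical case, and Cuntz \cite{Cu} characterized subpolygons of friezes. Recently, Peterson and Serhiyenko \cite{PS} parametrized $SL_k$-tilings and friezes by paths in $\Z^k$. They characterized positivity through the quiddity sequence for some small types, and left open what should capture positivity in general.

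In this paper we show that there is an algorithmic obstruction to such a description. The quiddity sequence of an $SL_k$-frieze is a periodic sequence of vectors in $\Z^{k-1}$. A \textit{local rule} $\cR$ is a finite set of words of a common length $\rho$ in these vectors. A frieze $F$ \textit{obeys} $\cR$ if any $\rho$ consecutive terms of its quiddity sequence form a word of $\cR$. For a word $\sigma$, let $|F|_\sigma$ be the number of occurrences of $\sigma$ per period. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\geq3$. Given a recursively enumerable set $S\subseteq\N$, one can construct a local rule $\cR$ and a word $\sigma$ such that
\[
S=\{\,|F|_\sigma : F\text{ is a positive $SL_k$-frieze obeying }\cR\,\}.
\]
Moreover, every positive frieze obeying $\cR$ has all of its Pl\"ucker coordinates positive.
\end{theorem}

For instance, $S$ may be the set of primes or the halting set. The last sentence shows that the theorem holds both for positivity of the entries and for total positivity. For $k=2$, the Conway--Coxeter theorem forces the same set to be ultimately periodic. We obtain a dichotomy, which can be compared with Berger's theorem on Wang tiles \cite{Be}.

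\begin{theorem}\label{thm:dichotomy}
The problem of deciding whether some positive $SL_k$-frieze obeys a given local rule is solvable for $k=2$ and unsolvable for every $k\geq3$.
\end{theorem}

It also follows that the Conway--Coxeter theorem has no direct analogue. Dissection models, defined in Section~\ref{sec:app}, generalize triangulations by allowing finitely many kinds of colored and weighted tiles.

\begin{theorem}\label{thm:nomodel}
For every $k\geq3$ there is a finite set $\Sigma$ of vectors such that the quiddity words of positive $SL_k$-friezes with letters in $\Sigma$ do not form a context-free language. No dissection model produces exactly the quiddity words of positive $SL_k$-friezes.
\end{theorem}

A frieze is a closed path, so it expresses a relation in $SL_k(\Z)$. The difficulty is to encode a computation by a relation whose path is convex. For $k\geq4$ we start from the classical encoding of Post's correspondence problem \cite{Po46} by block diagonal matrices, due to Markov \cite{Ma}, and separate the growth rates of the blocks. For $k=3$ this encoding is unavailable, because pairs of words do not embed in $SL_3(\Z)$ \cite{KNP}. There we simulate counters by long thin arcs of a plane polygon. The idea of testing many counters through one vanishing sum was suggested by the work of Lohrey, Steinberg and Zetzsche on $\Z\wr\Z$ \cite{LSZ}. Our insertion of vectors into a polygon is a local form of a construction of Cuntz \cite[Theorem 7.1]{Cu}, and our gluing of polygons parallels that of positive configurations of flags by Fock and Goncharov \cite{FG}.

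\medskip

Section~\ref{sec:back} collects the facts we need about friezes and machines, and treats $k=2$. In Section~\ref{sec:constr} we convert walks in a labeled graph into friezes obeying a local rule. In Section~\ref{sec:univ} we build the graphs, first for $k\geq4$ and then for $k=3$, and prove Theorem~\ref{thm:main}. Section~\ref{sec:app} contains the applications.

\section{Background}\label{sec:back}

In this section we fix notation and state the results that we quote. Throughout, $\N=\{0,1,2,\dots\}$ and $\eps=(-1)^{k-1}$.

\subsection{Friezes and paths}

\begin{definition}
An \textit{$SL_k$-frieze} of width $w\geq1$ consists of $w$ offset bi-infinite rows of integers, bordered on each side by a row of ones and then $k-1$ rows of zeros, such that all $k\times k$ diamonds have determinant $1$ and all $(k+1)\times(k+1)$ diamonds have determinant $0$. Its \textit{period} is $n=w+k+1$. It is \textit{positive} if the entries of the $w$ rows are positive.
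\end{definition}

A \textit{path} is a sequence $(\gamma_i)_{i\in\Z}$ in $\Z^k$ with $\det(\gamma_i,\dots,\gamma_{i+k-1})=1$ for all $i$. We use the following description, for which see also \cite{MGOST,BFGST}.

\begin{theorem}\cite[Section 4.2]{PS}
Let $n\geq k+2$. Sending $\gamma$ to the array with entries $\det(\gamma_i,\dots,\gamma_{i+k-2},\gamma_j)$ is a bijection from $SL_k(\Z)$-orbits of paths satisfying $\gamma_{i+n}=\eps\gamma_i$ to $SL_k$-friezes of period $n$.
\end{theorem}

In these terms, a frieze is positive if and only if
\begin{equation}\label{eq:pos}
\det(\gamma_i,\dots,\gamma_{i+k-2},\gamma_j)>0\qquad\text{for }i+k-1\leq j\leq i+n-1.
\end{equation}
The \textit{quiddity vector} $q_i=(q_{i,1},\dots,q_{i,k-1})$ of a path is defined by
\[
\gamma_{i+k}=\eps\gamma_i+\sum_{r=1}^{k-1}(-1)^{k-1-r}q_{i,r}\gamma_{i+r}.
\]
It depends only on $\gamma_i,\dots,\gamma_{i+k}$. The \textit{quiddity sequence} $(q_i)$ determines the path up to $SL_k(\Z)$. The \textit{quiddity word} of a frieze $F$ is $q_1\cdots q_n$, and $|F|_\sigma$ is the number of $i\in\{1,\dots,n\}$ at which an occurrence of $\sigma$ in $(q_i)$ begins.

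\begin{definition}
A list $(x_1,\dots,x_n)$ of $n\geq k$ vectors in $\R^k$ is a \textit{convex polygon} if $\det(x_{i_1},\dots,x_{i_k})>0$ whenever $i_1<\dots<i_k$. A frieze is \textit{convex} if $(\gamma_1,\dots,\gamma_n)$ is convex, that is, if all its Pl\"ucker coordinates are positive.
\end{definition}

Convexity is preserved by $SL_k(\R)$, by passing to sublists of length at least $k$, and by the \textit{rotation} $(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,\eps x_1)$. In particular, convex friezes are positive.

\subsection{Machines}

We refer to \cite{HU} for regular and context-free languages. We need two standard ways of presenting a recursively enumerable set $S$. Both can be computed from a Turing machine accepting $S$.

\begin{enumerate}
\item[(R)] There are finitely many rewriting rules $u\to v$ on nonempty words, one of them distinguished, and words $s,f$, with the following property. The set $S$ consists of the numbers of uses of the distinguished rule in derivations of $f$ from $s$.
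\item[(C)] There is a nondeterministic machine with finitely many states and $d$ counters valued in $\N$, whose instructions increment, decrement, or test for zero a single counter. One instruction is distinguished. The set $S$ consists of the numbers of its uses in runs from the initial to the final state that begin and end with all counters zero.
\end{enumerate}

In each case the distinguished step is used to write an arbitrary input in unary. The remaining steps simulate the Turing machine, following Post \cite{Po47} or Minsky \cite{Mi}, and erase the memory upon acceptance.

\subsection{$SL_2$-friezes}

\begin{proposition}\label{prop:two}
Let $k=2$. For any local rule $\cR$ and word $\sigma$, the set of numbers $|F|_\sigma$, for positive friezes $F$ obeying $\cR$, is ultimately periodic and can be computed from $\cR$ and $\sigma$.
\end{proposition}

\begin{proof}
By \cite{CC}, the quiddity words of positive friezes are the lists of numbers of triangles at the vertices of triangulated $n$-gons, $n\geq4$. Let a symbol $N_{a,b}$ stand for the lists at the vertices $2,\dots,n-1$ when the vertices $1$ and $n$ lie in $a$ and $b$ triangles. Removing the triangle on the side $\{1,n\}$ gives the productions
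\[
N_{0,0}\to\text{empty word},\qquad N_{a+1,b+1}\to N_{a,c}\,(c+c'+1)\,N_{c',b}.
\]
Only finitely many letters occur in $\cR$, so only finitely many symbols and productions are needed. Obeying $\cR$ is a regular condition on the quiddity word, and a finite transducer can output one letter for each occurrence of $\sigma$. The numbers $|F|_\sigma$ are therefore the lengths of the words in a computable context-free language, and Parikh's theorem \cite{Pa} applies.
\end{proof}

\section{The Construction}\label{sec:constr}

From now on $k\geq3$. In this section we reduce Theorem~\ref{thm:main} to the construction of a finite labeled graph with certain properties.

\subsection{Convex polygons}

\begin{lemma}\label{lem:insert}
Insert one vector into a convex polygon. If the $k$ ordered minors on cyclically consecutive columns containing the new vector are positive, then the new list is convex.
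\end{lemma}

\begin{proof}
We use induction on the dimension $k$, starting from the trivial case $k=1$. After rotating, the new vector is $x_{n+1}$. Let $p_I$ denote the ordered minors. For $t\in\{1,n\}$, the numbers $p_{J\cup\{t\}}$ are the ordered minors of the images of the other vectors in $\R^k/\R x_t$, after negating $x_{n+1}$ if $t=n$. Since $t$ is cyclically adjacent to $n+1$, the inductive hypothesis applies to these images. Thus $p_I>0$ whenever $I$ contains $1$ or $n$. Any minor not yet known to be positive has the form $p_{J,i,n+1}$ with $1<i<n$ and $1,n\notin J$. It is positive by the Pl\"ucker relation
\[
p_{J,1,n}\,p_{J,i,n+1}=p_{J,1,i}\,p_{J,n,n+1}+p_{J,1,n+1}\,p_{J,i,n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glue}
Let $U,U'$ be lists of $k-1$ vectors. If $(Y,U,U',Y')$ and $(U,X,U')$ are convex, then so is $(Y,U,X,U',Y')$.
\end{lemma}

\begin{proof}
Insert the vectors of $X$ one at a time. All minors required by Lemma~\ref{lem:insert} are ordered minors of $(U,X,U')$.
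\end{proof}

We refer to this operation as \textit{replacing the side} $(U,U')$ by $(U,X,U')$.

\subsection{Filling a side}

A \textit{frame} is a list of $k-1$ vectors that extends to a basis of $\Z^k$.

\begin{lemma}\label{lem:dense}
Suppose that $u_1,\dots,u_j$ is part of a basis of $\Z^k$, with $0\leq j\leq k-2$. Every nonempty open cone in $\R^k$ contains a vector $u$ such that $u_1,\dots,u_j,u$ is part of a basis.
\end{lemma}

\begin{proof}
The lattice $\Z^k/\langle u_1,\dots,u_j\rangle$ has rank at least two. So it contains arbitrarily long primitive vectors whose directions converge to a direction in the open image of the cone. The fibers of the cone over these vectors contain arbitrarily large balls, and hence lattice points.
\end{proof}

Define two distinct quiddity vectors by
\[
\beta=\left(\tbinom k1,\dots,\tbinom k{k-1}\right),\qquad \beta'=\left(\tbinom{k-1}1,\dots,\tbinom{k-1}{k-1}\right).
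\]

\begin{lemma}\label{lem:fill}
Let $Y,Z$ be frames with $(Y,Z)$ convex. One can compute a word $u$ and, for every $N\geq0$, a list $X$ of integer vectors with the following properties. The list $(Y,X,Z)$ is convex, any $k$ consecutive vectors in it have determinant $1$, and its quiddity vectors form a word $u\beta^N\beta'u'$ with $u'$ of length $k-2$.
\end{lemma}

\begin{proof}
Write $Z=(z_1,\dots,z_{k-1})$. We extend $Y=(y_1,\dots,y_{k-1})$ to an infinite sequence $(y_t)$. For $0\leq j\leq k-1$ put
\[
D_j(t)=\det(y_{t-k+j+1},\dots,y_t,z_1,\dots,z_j).
\]
Given $y_1,\dots,y_t$, the last $k-1$ of which form a frame, choose $y_{t+1}$ with $D_0(t+1)=1$. For $j\geq1$, adding $y_{t-k+j+1}$ to $y_{t+1}$ changes $D_j(t+1)$ by $\pm D_j(t)$ and fixes $D_i(t+1)$ for $i<j$. So we can arrange, for $j=1,\dots,k-1$ in turn, that
\[
0<D_j(t+1)\leq D_j(t).
\]
By Lemma~\ref{lem:insert}, all the lists $(y_1,\dots,y_t,Z)$ are convex.

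For large $t$ the numbers $D_j(t)$ are constants $D_j$, with $D_0=1$. Suppose $D_{j-1}=1$. In the lattice $\Lambda=\Z^k/\langle z_1,\dots,z_{j-1}\rangle$ of rank $r=k-j+1$, any $r$ consecutive late terms $y_t$ form a basis. The functional
\[
\ell_t=\det(y_{t-r+2},\dots,y_t,z_1,\dots,z_{j-1},\,\cdot\,)
\]
vanishes on $y_{t-r+2},\dots,y_t$ and equals $\pm1$ on $y_{t+1}$. By triangularity, $\ell_t,\dots,\ell_{t+r-1}$ is a basis of the dual of $\Lambda$. These functionals all take the value $D_j$ on the primitive vector $z_j$, so $D_j=1$. Hence all $D_j$ equal $1$.

Let $\Delta y_t=y_{t+1}-y_t$, and take $t$ large. Since $D_{k-1}=1$, we have $\Delta y_t\in\langle z_1,\dots,z_{k-1}\rangle$. Suppose that $\Delta^{k-j}y_t\equiv c_tz_j$ modulo $z_1,\dots,z_{j-1}$. Then
\[
1=D_{j-1}=\det(y_t,\dots,y_{t+k-j-1},\Delta^{k-j}y_t,z_1,\dots,z_{j-1})=(-1)^{j-1}c_t.
\]
So $c_t$ is constant and $\Delta^{k-j+1}y_t\in\langle z_1,\dots,z_{j-1}\rangle$. Descending to $j=1$ gives $\Delta^{k-1}y_t=z_1$ and $\Delta^ky_t=0$. Therefore $k+1$ consecutive late terms have quiddity vector $\beta$, and $k$ consecutive late terms followed by $z_1$ have quiddity vector $\beta'$. We obtain $X$ by stopping the sequence at the appropriate place.
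\end{proof}

\begin{example}
Let $k=3$, $Y=((0,0,1),(1,0,1))$ and $Z=((3,2,1),(3,3,1))$. The procedure gives $y_3=(4,1,2)$ and $y_4=(5,2,2)$. The pair $(D_1(t),D_2(t))$ takes the values $(2,2)$, $(2,2)$, $(1,1)$ for $t=2,3,4$.
\end{example}

\subsection{From walks to friezes}

\begin{definition}
A \textit{framed graph} is a finite directed graph with a frame $U_p$ at each vertex and a label $g_e\in SL_k(\Z)$ on each edge, such that $(U_p,g_eU_{p'})$ is convex for each edge $e\colon p\to p'$. Some edges are designated as \textit{special}. A walk $\omega=e_1\cdots e_s$ through $p_0,\dots,p_s$ has \textit{label} $g_\omega=g_{e_1}\cdots g_{e_s}$ and \textit{skeleton}
\[
(U_{p_0},\ g_{e_1}U_{p_1},\ g_{e_1}g_{e_2}U_{p_2},\ \dots,\ g_\omega U_{p_s}).
\]
Its \textit{weight} is the number of times it uses a special edge. A \textit{circuit} is a closed walk of positive length with label $\eps I$. Its \textit{closed skeleton} is its skeleton without the last frame.
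\end{definition}

\begin{proposition}\label{prop:rule}
From a framed graph one can compute a local rule $\cR$ and a word $\sigma$, and assign a frieze $F_\omega$ to each circuit $\omega$, so that the following hold.
\begin{enumerate}
\item[(a)] Up to shifts of indices, the friezes obeying $\cR$ are exactly the $F_\omega$.
\item[(b)] The number $|F_\omega|_\sigma$ is the weight of $\omega$.
\item[(c)] One period of the path of $F_\omega$ is obtained from the closed skeleton of $\omega$ by inserting vectors between frames. If the closed skeleton is convex, then so is $F_\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each edge $e\colon p\to p'$, apply Lemma~\ref{lem:fill} to $(U_p,g_eU_{p'})$. This gives a list $X_e$ and a word $u_e\beta^{N_e}\beta'u'_e$, where $N_e$ is still free. Fix $\ell$ with $\ell\geq|u_e|+k$ for all $e$. Choose the $N_e$ to be distinct positive multiples of $\ell$, the largest ones going to the special edges. Let $N$ be a positive multiple of $\ell$ such that $N_e\geq N$ exactly for the special edges, and put $\sigma=\beta^N\beta'$.

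A bi-infinite walk gives a path, up to $SL_k(\Z)$, when we insert the translates of the $X_e$ into its skeleton. Its quiddity sequence consists of the words $u_e\beta^{N_e}\beta'u'_e$ separated by single letters. Such a letter comes from a frame and its two neighboring vectors, so it depends only on the two adjacent edges.

Call an occurrence of $\beta'$ \textit{marked} if it is directly preceded by $\beta^\ell$. Fewer than $\ell$ letters lie between a displayed $\beta'$ and the next displayed power of $\beta$. Hence the marked letters are exactly the displayed ones. The maximal run of $\beta$ before the marked letter of $e$ has length in $[N_e,N_e+\ell)$, so it identifies $e$. Also, $\sigma$ occurs exactly once for each use of a special edge.

Put $M=\ell+1+\max N_e$, and let $\cR$ consist of all factors of length $2M+1$ of these quiddity sequences. Repeating a circuit $\omega$ gives a path with $\gamma_{i+n}=\eps\gamma_i$, where $n$ is the number of vectors contributed by $\omega$. Its frieze $F_\omega$ obeys $\cR$ and satisfies (b). Part (c) follows by replacing each side of the closed skeleton, after a rotation in the case of the last side.

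Conversely, let $F$ have period $n$ and obey $\cR$. Its quiddity sequence contains a marked letter. The factor of length $2M+1$ centered at a marked letter occurs in the sequence of some walk. It contains the entire preceding run of $\beta$ as well as the next marked letter. Thus consecutive marked letters identify consecutive edges, and the letters between them are those prescribed by these edges. So the sequence comes from a bi-infinite walk, which repeats a closed walk $\omega$ contributing $n$ letters. Then $\gamma_{i+n}=g\gamma_i$ for a conjugate $g$ of $g_\omega$. It follows that $g_\omega=\eps I$, which proves (a).
\end{proof}

\subsection{Closing up}

Given frames $U,U'$, call $Q\in SL_k(\R)$ \textit{admissible} if $(U,QU,QU',U')$ is convex. If $Q_1,\dots,Q_s$ are admissible with product $g$, then repeatedly replacing the middle side shows that
\begin{equation}\label{eq:nest}
(U,\ Q_1U,\ Q_1Q_2U,\ \dots,\ gU,\ gU',\ \dots,\ Q_1Q_2U',\ Q_1U',\ U')
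\end{equation}
is convex. In particular $g$ is admissible, and so it is not scalar.

Let $V\subset\R^k$ be the plane of the first two coordinates, and put
\[
L=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
These matrices freely generate a free group \cite{Sa}, which therefore does not contain $-I$.

\begin{definition}
A \textit{system} consists of a framed graph $\Gamma$ with distinct vertices \textit{start} and \textit{end} carrying the same frame $U$, two further frames $T,U'$, and a finite set $\cQ\subset SL_k(\Z)$. A walk from start to end is \textit{successful} if its label lies in the monoid generated by $\cQ$. We require the following.
\begin{enumerate}
\item[(S1)] The list $(U,T,U')$ is convex, and the elements of $\cQ$ are admissible.
\item[(S2)] The graph $\Gamma$ has no circuit, and every successful walk has a convex skeleton.
\item[(S3)] The labels and the elements of $\cQ$ preserve $V$ and act on it with determinant $1$. The first vector $x$ of $T$ lies in $V$.
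\item[(S4)] If $k$ is even, these actions on $V$ are products of $L$ and $R$, the vector $x$ lies in the open first quadrant, and $\det(T,x')>0$ for some $x'$ in the open second quadrant of $V$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:system}
From a system one can compute a local rule $\cR$ and a word $\sigma$ such that all positive friezes $F$ obeying $\cR$ are convex, and their numbers $|F|_\sigma$ are exactly the weights of the successful walks.
\end{proposition}

\begin{proof}
Add to $\Gamma$ a vertex \textit{top} with frame $T$ and a vertex \textit{back} with frame $U'$. Add edges $\text{end}\to\text{top}\to\text{back}$ labeled $I$, a loop at back labeled $Q^{-1}$ for each $Q\in\cQ$, and an edge $\text{back}\to\text{start}$ labeled $\eps I$. None of the new edges is special. By (S1) this is a framed graph, and we take $\cR$ and $\sigma$ from Proposition~\ref{prop:rule}.

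Every circuit visits top, by (S2) and because nonempty products of admissible matrices are not scalar. A circuit visiting top exactly once amounts to a successful walk $\omega$ together with a factorization $g_\omega=Q_1\cdots Q_s$ in $\cQ$. Here $s\geq1$, since the skeleton of $\omega$ is convex. In \eqref{eq:nest}, with $g=g_\omega$, delete the frames strictly between $U$ and $gU$. Then replace the side $(U,gU)$ by the skeleton of $\omega$, and the side $(gU,gU')$ by $g(U,T,U')$. The result is the closed skeleton of the circuit, so its frieze is convex.

It remains to show that a circuit visiting top $r\geq2$ times does not give a positive frieze. Suppose that it does. The visits contribute translates $y_j\in V$ of $x$ to the path, with $y_{j+r}=\eps y_j$. Write $[\,,]$ for the determinant on $V$. Since $x$ belongs to $T$, there is a constant $\kappa$ with $\det(T,v)=\kappa[x,v]$ for $v\in V$. Applying \eqref{eq:pos} to the translates of $T$ and using (S3), we obtain
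\begin{equation}\label{eq:tops}
\kappa[y_i,y_j]>0\qquad\text{for }i<j<i+r.
\end{equation}
If $k$ is odd, then $y_{r+1}=y_1$. The cases $(i,j)=(1,2)$ and $(2,r+1)$ of \eqref{eq:tops} contradict each other.

Let $k$ be even. Then $\kappa>0$ by (S4). Begin the circuit just after the edge $\text{back}\to\text{start}$. On $V$, its $j$-th round has label $-P_jS_j^{-1}$, where $P_j$ comes from $\Gamma$ and $S_j^{-1}$ from the loops at back. Both $P_j$ and $S_j$ are products of $L$ and $R$. Put $G_0=I$ and $G_j=-G_{j-1}P_jS_j^{-1}$, so that $y_j=G_{j-1}P_jx$, and put $y'_j=-G_jx'$. The matrices $P_j$ preserve the first quadrant and the $S_j^{-1}$ preserve the second. Therefore
\[
[y_j,y'_j]=[x,S_j^{-1}x']>0,\qquad [y'_j,y_{j+1}]=[P_{j+1}x,x']>0.
\]
Let $\theta_j\in(0,2\pi)$ be the sum of the counterclockwise angles from $y_j$ to $y'_j$ and from $y'_j$ to $y_{j+1}$. By \eqref{eq:tops}, each $\theta_j$ is less than $\pi$.

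Since $G_r=-I$, the product of the $P_jS_j^{-1}$ is $\pm I$. So it is the trivial word in the free group on $L,R$. Now deform the entry $2$ of $L$ and $R$ continuously to $0$. The two displayed inequalities and the equality $y_{r+1}=-y_1$ persist. Hence $\theta_1+\dots+\theta_r$ is a continuously varying multiple of $\pi$, and is constant. At the end of the deformation every $\theta_j$ equals $\pi$. Thus the original sum is $r\pi$, a contradiction.
\end{proof}

\section{Universality}\label{sec:univ}

Fix a recursively enumerable set $S$. In this section we construct a system whose successful walks have $S$ as their set of weights.

\subsection{The case $k\geq4$}

Let $\Sym\colon SL_2(\Z)\to SL_{k-2}(\Z)$ be the action on binary forms of degree $k-3$. Its kernel lies in $\{\pm I\}$. We use block matrices $M\oplus\Sym M'$, whose first block acts on $V$. Put $H=LR$. Let $\xi_1,\xi_k\in V$ be expanding and contracting eigenvectors of $H$, lying in the first and fourth quadrants. Let $\xi_2,\dots,\xi_{k-1}$ be eigenvectors of $\Sym H$ in the last $k-2$ coordinates, ordered by decreasing eigenvalue.

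Call a sequence in $SL_k(\R)$ \textit{contracting} if its terms eventually have eigenvalues $\mu_1>\dots>\mu_k>0$, all ratios $\mu_i/\mu_{i+1}$ tend to infinity, and the eigenlines converge to those spanned by $\xi_1,\dots,\xi_k$.

\begin{lemma}\label{lem:frames}
There are frames $U,T,U'$ such that $(U,T,U',\eps\xi_k)$ is convex, the first vector of $T$ lies in the open first quadrant of $V$, and every contracting sequence is eventually admissible.
\end{lemma}

\begin{proof}
Consider the curve $c(\theta)=\sum_i\sin^{k-i}\theta\,\cos^{i-1}\theta\ \xi_i$. After possibly negating $\xi_2$, Vandermonde's formula shows that its points at increasing parameters in $(0,\pi]$ form a convex polygon. We have $c(\pi/2)=\xi_1$ and $c(\pi)=\eps\xi_k$. For now, let $(U,T,U')$ consist of points at increasing parameters in $(0,\pi)$, with $T$ beginning at $\pi/2$.

By Lemma~\ref{lem:glue}, a matrix $g$ is admissible if $(U,gU,U')$ and $(U,U',g^{-1}U')$ are convex. Let $g$ run through a contracting sequence. Consider an ordered minor $\det(U_I,gU_J,U'_K)$ of the first list, with $j=|J|\geq1$. After division by $\mu_1\cdots\mu_j$, it converges to
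\[
\delta_J\det(U_I,\xi_1,\dots,\xi_j,U'_K),
\]
where $\delta_J$ is the minor of $U_J$ in the coordinates along $\xi_1,\dots,\xi_j$. Both factors are Vandermonde determinants times nonzero factors, so the limit is nonzero. It does not depend on the sequence. For the particular sequence $g\xi_i=\nu^{k+1-2i}\xi_i$, with $\nu\to\infty$, the list $(U,gU,U')$ consists of positive multiples of points of the curve in increasing order. So the limit is positive. The same argument applies to the second list, using the last $j$ eigenvectors.

All the assertions now follow from finitely many strict inequalities in $U,T,U'$. These are unaffected by small perturbations and positive rescalings of the vectors. Replace $\xi_1$ in $T$ by a primitive integer vector of $V$ with a nearby direction, and use Lemma~\ref{lem:dense} for the other vectors.
\end{proof}

\begin{proposition}\label{prop:four}
For $k\geq4$ one can construct a system whose set of weights of successful walks is $S$.
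\end{proposition}

\begin{proof}
Present $S$ as in (R), and take two new letters $\#$ and $\$$. The graph has vertices start, $1$, $2$, end. Each edge $e$ carries a pair of nonempty words $(h(e),h'(e))$, as follows.
\[
\begin{array}{ll}
\text{start}\to1 & (\#,\ \#s\#),\\
\text{loops at $1$ and at $2$} & (a,\ a)\text{ for each letter $a$ of the rewriting system},\\
1\to2 & (u,\ v)\text{ for each rule }u\to v,\\
2\to1 & (\#,\ \#),\\
1\to\text{end} & (f\#\$,\ \$).
\end{array}
\]
The edge of the distinguished rule is special. Concatenating along a walk $\omega$ from start to end gives
\[
h(\omega)=\#c_0\#\cdots\#c_{r-1}\#cf\#\$,\qquad h'(\omega)=\#s\#c'_1\#\cdots\#c'_r\#c\$,
\]
where $c'_{i+1}$ arises from $c_i$ by one rule. These words agree exactly when $c$ is empty and $\omega$ spells a derivation of $f$ from $s$. Encode all letters by binary words of equal length, so that $h,h'$ take binary values. Also give the edges distinct nonempty binary names $\iota(e)$ of equal length.

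Define a map $\phi_\nu$ from binary words to $SL_2(\Z)$ multiplicatively by $\phi_\nu(0)=H^\nu LH^\nu$ and $\phi_\nu(1)=H^\nu RH^\nu$. It is injective, since these are distinct positive words of equal length in $L,R$. Fix a nonempty word $u$. Then $\phi_\nu(u)$ maps the first quadrant into its image under $H^\nu$, and its inverse maps the second quadrant into its image under $H^{-\nu}$. So its eigenlines converge to those of $H$ as $\nu\to\infty$. The logarithm of its larger eigenvalue lies between two positive multiples of $\nu$. It follows that
\[
g_e=\phi_{\nu^2}(\iota(e))\oplus\Sym\phi_\nu(h(e)),\qquad Q_e=\phi_{\nu^2}(\iota(e))\oplus\Sym\phi_\nu(h'(e))
\]
are contracting sequences in $\nu$.

Take the frames of Lemma~\ref{lem:frames}, which depend only on $k$, and place $U$ at every vertex. Find by search a value of $\nu$ for which all $g_e$ and $Q_e$ are admissible. Label $e$ by $g_e$ and let $\cQ$ consist of the $Q_e$. Conditions (S1), (S3) and (S4) hold, with $x'=\eps\xi_k$. Condition (S2) follows from \eqref{eq:nest} applied to the labels.

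If $g_\omega=Q_{e_1}\cdots Q_{e_s}$, then the first block gives $\omega=e_1\cdots e_s$, and the second gives $h(\omega)=h'(\omega)$. The converse is clear. So the successful walks are those spelling derivations of $f$ from $s$.
\end{proof}

\subsection{The case $k=3$}

Present $S$ as in (C), with counters $0,\dots,d-1$. We record the value of a counter by the distance between its consecutive ticks on a time line.

\begin{definition}
A \textit{schedule} of length $N$ assigns to each counter $i$ a sequence of \textit{ticks}
\[
0\leq t_{i,0}<\dots<t_{i,n_i+1}<N,\qquad n_i\geq1,
\]
all congruent to $i$ modulo $d$, with $t_{i,j+1}-t_{i,j}=d(c_{i,j}+2)$ and $c_{i,j}\in\N$. The ticks with $1\leq j\leq n_i$ are \textit{inner}. An inner tick carries either an instruction on counter $i$ or the symbol ``wait''. Its increment $\delta_{i,j}$ is $1$ for an incrementing instruction, $-1$ for a decrementing one, and $0$ otherwise. We require that:
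\begin{enumerate}
\item the instructions, read in order of time, lead from the initial to the final state;
\item $c_{i,0}=c_{i,n_i}=0$, and $c_{i,j}=0$ whenever $t_{i,j}$ carries a zero test.
\end{enumerate}
The schedule is \textit{correct} if $c_{i,j}=c_{i,j-1}+\delta_{i,j}$ at every inner tick.
\end{definition}

The instructions of a correct schedule form a run as in (C). Every such run arises in this way: let each counter wait at its ticks unless the next instruction concerns it.

Put $\lambda=8+3\sqrt7$, so that $\lambda+\lambda^{-1}=16$. Given a schedule and numbers $l_t\in\{2d,3d,\dots\}$ indexed by its inner ticks, define Laurent polynomials
\begin{align*}
b_l(X)&=\sum_{t\text{ inner}}\left(2X^{3(t+l_t)+1}+X^{3(t-l_t)-1}\right),\\
f(X)&=\sum_i\sum_{j=1}^{n_i}\left(2X^{3(t_{i,j+1}-d\delta_{i,j})+1}+X^{3t_{i,j-1}-1}\right).
\end{align*}

\begin{lemma}\label{lem:poly}
A schedule is correct if and only if $b_l(\lambda)=f(\lambda)$ for some choice of the $l_t$.
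\end{lemma}

\begin{proof}
If it is correct, take $l_t=t_{i,j}-t_{i,j-1}$ at $t=t_{i,j}$. Then $b_l=f$.

Conversely, suppose $b_l(\lambda)=f(\lambda)$. Then $b_l-f=(X-16+X^{-1})G$ with $G\in\Z[X^{\pm1}]$. Since $b_l(1)=f(1)$, we have $G(1)=0$. If $G\neq0$, its largest coefficient $m$ is therefore at least $1$. The corresponding coefficient of $b_l-f$ is at most $2m-16m\leq-14$. This is impossible, since $b_l$ has nonnegative coefficients and those of $f$ are at most $6$. Thus $b_l=f$.

Fix a counter $i$, drop it from the notation, and write $l_j$ for $l_{t_j}$. Comparing the exponents congruent to $3i-1$ and to $3i+1$ modulo $3d$ gives equalities of multisets, indexed by $1\leq j\leq n_i$:
\[
\{t_j-l_j\}=\{t_{j-1}\},\qquad \{t_j+l_j\}=\{t_{j+1}-d\delta_j\}.
\]
Since $t_j-l_j<t_j$, ascending induction gives $t_j-l_j=t_{j-1}$. For $j'<j$ we have $t_{j'+1}-d\delta_{j'}\leq t_j+d<t_j+l_j$. So descending induction gives $t_j+l_j=t_{j+1}-d\delta_j$. Together these say that $c_j=c_{j-1}+\delta_j$.
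\end{proof}

We can write $f=\sum_tX^{3t}f_t$, where $f_t=0$ if $t$ is not a tick. At $t=t_{i,j}$, the polynomial $f_t$ is the sum of $X^{-1}$, present if $j<n_i$, and $2X^{1-3d\delta_{i,j-1}}$, present if $j\geq2$. Encode a schedule as a word of length $N$ whose letter at $t$ records $f_t$, whether $t$ is a tick or an inner tick, and what it carries. These words form a regular language, because the conditions on gaps are only congruences, lower bounds, and equalities with $2d$. Fix a nondeterministic automaton for this language with one initial state, start, and one different final state, end.

Identify $(x,y)\in\Z^2$ with $x+y\sqrt7$, and put
\[
A=\begin{pmatrix}8&21\\3&8\end{pmatrix},\qquad P=\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad B=PAP^{-1}=\begin{pmatrix}8&63\\1&8\end{pmatrix}.
\]
Then $A$ is multiplication by $\lambda$, and $P$ sends $z$ to $2z+\bar z$, where the bar denotes Galois conjugation. Consequently
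\begin{equation}\label{eq:twig}
B^m(3,0)=2\lambda^m+\lambda^{-m}.
\end{equation}

\begin{lemma}\label{lem:free}
The matrices $A$ and $B$ freely generate a free group.
\end{lemma}

\begin{proof}
In the coordinate $\zeta=(x+y\sqrt7)/(x-y\sqrt7)$ on the projective line, $A$ multiplies by $\lambda^2>16$, and $P\zeta=(2\zeta+1)/(\zeta+2)$. Let $J=(1/4,4)$, and let $J'$ be the complement of its closure. Nonzero powers of $A$ map $J$ into $J'$. They also move $P^{-1}J'=(-7/2,-2/7)$ off its closure, so nonzero powers of $B$ map $J'$ into $J$. The ping-pong lemma applies.
\end{proof}

For $M\in SL_2(\Z)$ and $u\in\Z^2$, write $[M,u]$ for $\left(\begin{smallmatrix}M&u\\0&1\end{smallmatrix}\right)\in SL_3(\Z)$. We build $\Gamma$ from the automaton, using parameters $c,C\in\N$ and $w\in\Z^2$ to be chosen. Consider a transition $p\to p'$ whose letter has polynomial $f_*$. If the letter is not an inner tick, we label the transition $[A^3,-cf_*(\lambda)]$. Otherwise we replace it by two new vertices $p_+,p_-$, belonging to this transition alone, and five edges:
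\[
\begin{array}{ll}
p\to p_+ & [B^{6d},w],\\
\text{loop at }p_+ & [B^{3d},0],\\
p_+\to p_- & [I,cB(3,0)],\\
\text{loop at }p_- & [B^{-3d},0],\\
p_-\to p' & [B^{-6d},0]\,[A^3,-w-cf_*(\lambda)].
\end{array}
\]
The edge $p_+\to p_-$ is special if the tick carries the distinguished instruction. Put $\cQ=\{[A^3,0]\}$.

\begin{lemma}\label{lem:success}
Let $c>0$. The graph $\Gamma$ has no circuit, and the set of weights of its successful walks is $S$. At each inner tick, a successful walk uses the two loops equally often.
\end{lemma}

\begin{proof}
The linear part of the label of a closed walk either has positive exponent sum in $A$ or is a nonzero power of $B$. By Lemma~\ref{lem:free} it is not the identity.

Suppose that a walk from start to end reads a schedule of length $N$, using the two loops $a_t$ and $a'_t$ times at the inner tick $t$. Its linear part is the product over $t$ of $B^{3d(a_t-a'_t)}A^3$, with $a_t=a'_t=0$ at the other times. By Lemma~\ref{lem:free}, this is a power of $A$ only if $a_t=a'_t$ for all $t$. In that case put $l_t=d(a_t+2)$. The inner tick $t$ contributes the factor
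\[
[A^3,\ cB^{3l_t+1}(3,0)-cf_t(\lambda)].
\]
By \eqref{eq:twig}, the whole label is $[A^{3N},c(b_l(\lambda)-f(\lambda))]$. The claim follows from Lemma~\ref{lem:poly}.
\end{proof}

We now choose the frames. For $a\in\Z^2$ and primitive $b\in\Z^2$, let $\langle a;b\rangle$ be the frame $((a,1),(a+b,1))$. Then $[M,u]\langle a;b\rangle=\langle Ma+u;Mb\rangle$. Say that $\langle a';b'\rangle$ \textit{follows} $\langle a;b\rangle$ if $\det(b,b')>0$ and the \textit{gap} $a'-a-b$ lies in the open cone spanned by $b$ and $b'$. Give the states of the automaton the frame $U=\langle(0,C);(1,0)\rangle$. Give each $p_+$ the frame $\langle(0,c);(1,0)\rangle$, and each $p_-$ the frame $\langle(-c,0);(0,1)\rangle$.

\begin{lemma}\label{lem:follow}
One can choose $c\geq1$, $C\geq2$ and $w$ so that $g_eU_{p'}$ follows $U_p$ for every edge $e\colon p\to p'$, and $[A^3,0]U$ follows $U$.
\end{lemma}

\begin{proof}
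A positive power of $A$ or $B$ has the form $M=\left(\begin{smallmatrix}x&Dy\\y&x\end{smallmatrix}\right)$ with $x^2-Dy^2=1$, $x>1$ and $y>0$. The vector $(M-I)(0,1)=(Dy,x-1)$ lies in the open cone spanned by $(1,0)$ and $M(1,0)$. Likewise $(M^{-1}-I)(-1,0)=(1-x,y)$ lies in the open cone spanned by $(0,1)$ and $M^{-1}(0,1)$. Indeed, the four determinants to be checked all equal $x-1$. Hence the loops at $p_\pm$ have the required property for large $c$. Fix such a $c$. The gap of $p_+\to p_-$ is $(23c-1,2c)$, which lies in the open first quadrant as required.

Put $z=(A^3-I)(0,1)$. The gap of an edge labeled $[A^3,-cf_*(\lambda)]$ is $Cz+O(1)$ as $C\to\infty$. So these edges, and the matrix $[A^3,0]$, have the required property for large $C$.

For $m\geq1$, the vectors $B^m(1,0)$ and $B^m(0,1)$ have slopes in $[1/8,8/63]$, whereas $A^3(1,0)$ has slope at least $3/8$. Thus
\[
(1,0),\qquad B^{6d}(1,0),\qquad B^{6d}(0,1),\qquad A^3(1,0)
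\]
are in counterclockwise order in the first quadrant. Since $z$ lies in the open cone spanned by the outer two, we can write $z=z_1+z_2$ with rational $z_1,z_2$ in the open cones spanned by the first two and the last two. Take $C$ with $Cz_1\in\Z^2$, and put $w=(0,C)+Cz_1$. The gap of $p\to p_+$ is then $Cz_1+O(1)$. The gap of $p_-\to p'$, after applying $B^{6d}$ to both frames, is $Cz_2+O(1)$. A large such $C$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:three}
For $k=3$ one can construct a system whose set of weights of successful walks is $S$.
\end{proposition}

\begin{proof}
Suppose that the side vectors of a broken line in $\R^2$ lie in one open half-plane and turn strictly counterclockwise. Then its vertices, placed at height one, form a convex polygon. Indeed, each ordered minor is the determinant of a sum of earlier sides and a sum of later sides. By Lemma~\ref{lem:follow}, it follows that $\Gamma$ is a framed graph.

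By Lemma~\ref{lem:success}, the frames $\langle a;b\rangle$ in the skeleton of a successful walk have $b$ of the form $A^{3t}(1,0)$, $A^{3t}B^m(1,0)$ or $A^{3t}B^m(0,1)$, with $m\geq1$. These vectors lie in the $A$-invariant cone $x>\sqrt7\,|y|$, and hence so do the gaps. Each frame follows the previous one, so the skeleton is convex. Together with Lemma~\ref{lem:success}, this proves (S2).

Finally, put
\[
T=((1,1,0),(C+1,C+1,-1)),\qquad U'=((1,C,-1),(0,C,-1)).
\]
These are frames, (S3) holds, and (S4) is vacuous. To check (S1), send $(x,y,z)$ with $y>0$ to $(x/y,z/y)$. Positive determinants then correspond to clockwise triangles. The list $(U,T,U')$ becomes the clockwise convex hexagon
\[
(0,\tfrac1C),\quad(\tfrac1C,\tfrac1C),\quad(1,0),\quad(1,-\tfrac1{C+1}),\quad(\tfrac1C,-\tfrac1C),\quad(0,-\tfrac1C).
\]
Let $Q=[A^3,0]$. The list $(U,QU)$ is convex by Lemma~\ref{lem:follow}. Its four vectors have $y>0$ and strictly increasing ratios $x/y$. So it becomes a strictly concave chain above the horizontal axis, running from left to right. The list $(QU',U')$ becomes the mirror image of this chain, running from right to left. Together they form a clockwise convex octagon, so $Q$ is admissible. The weights are given by Lemma~\ref{lem:success}.
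\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:system} to the system of Proposition~\ref{prop:four} if $k\geq4$, and to that of Proposition~\ref{prop:three} if $k=3$.
\end{proof}

\section{Applications}\label{sec:app}

In this section we derive the consequences for the classification of positive friezes. By the last sentence of Theorem~\ref{thm:main}, all of them also hold for convex friezes.

\subsection{Decidability}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For $k=2$, apply Proposition~\ref{prop:two}. For $k\geq3$, a positive frieze obeying the rule of Theorem~\ref{thm:main} exists exactly when $S$ is nonempty. It is undecidable whether a Turing machine accepts any input.
\end{proof}

\begin{corollary}
Let $k\geq3$. Among the local rules obeyed by some positive $SL_k$-frieze, the least width of such a frieze is not bounded by any computable function of the rule.
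\end{corollary}

\begin{proof}
A rule allows finitely many quiddity words of each length. For each of them one can check whether it gives a positive frieze. A computable bound would therefore contradict Theorem~\ref{thm:dichotomy}.
\end{proof}

\subsection{Dissection models}

\begin{definition}
A \textit{dissection model} is a finite set of tiles together with a set of boundary colors. A tile is a polygon with a color on each side and a vector in $\N^{k-1}$ at each corner. Consider a dissection of a polygon into tiles by diagonals, such that colors agree along each diagonal and every outer side has a boundary color. It \textit{produces} the word whose $i$-th letter is the sum of the corner vectors at the $i$-th vertex.
\end{definition}

The Conway--Coxeter theorem is the case of a single triangle with $1$ at each corner.

\begin{proof}[Proof of Theorem~\ref{thm:nomodel}]
Apply Theorem~\ref{thm:main} to a nonrecursive set $S$, and let $\Sigma$ be the set of letters occurring in $\cR$. Let $\Lambda$ be the language of quiddity words of positive friezes with letters in $\Sigma$. For each $m$, the words whose periodic repetition obeys $\cR$ and contains $\sigma$ exactly $m$ times per period form a regular language $K_m$, computable from $m$. We have $\Lambda\cap K_m\neq\emptyset$ if and only if $m\in S$. It is decidable whether a context-free language meets a given regular language, so $\Lambda$ is not context-free.

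On the other hand, the words over $\Sigma$ produced by a dissection model form a context-free language. To see this, remove the tile on a chosen side, as in the proof of Proposition~\ref{prop:two}. The symbols of the grammar record the color of that side and the sums of the corner vectors at its two ends. These sums take finitely many values, since the corner vectors are nonnegative and $\Sigma$ is finite.
\end{proof}

\begin{remark}
The proof excludes more than dissections. It shows that $\Lambda$ belongs to no class of languages for which it is decidable whether a member meets a given regular language.
\end{remark}

\begin{remark}
Our results concern friezes of unbounded width, and do not rule out a description in any one fixed width. The length $\rho$ of our rules depends on $S$. We do not know whether Theorem~\ref{thm:dichotomy} holds for $\rho=1$, that is, when only a finite set of allowed quiddity vectors is given.
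\end{remark}

\end{document}
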